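\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\pac}{\mathcal{P}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}

\begin{document}
\title[On packing measures and a theorem of Garcia and Shmerkin]{On packing measures and a theorem of Garcia and Shmerkin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garcia and Shmerkin showed that a set in $\rr^d$ can be null for the packing measure $\pac^h$ and yet non-$\sigma$-finite for $\pac^g$ for every dimension $g$ smaller than $h$. We give a short proof, based on one count of dyadic points, which needs no doubling condition. Their theorem is stated more generally for all $g$ with $\liminf_{t\to0}h(t)/g(t)=0$. Our argument gives this form whenever $h(t)/t^d$ is almost decreasing, and we show that it is false for every other $h$.
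\end{abstract}

\maketitle

\section{Introduction and statements of results}

\subsection{Introduction}
We first fix the terminology, which is that of \cite{GS}. Let $\mathcal D$ be the class of \emph{dimension functions}, the continuous nondecreasing maps $h:(0,\infty)\to(0,\infty)$ with limit $0$ at the origin. We write $g\prec h$ if $h(t)/g(t)\to0$ as $t\to0$. Balls are open, and $|B|$ is the diameter of $B$. A \emph{$\delta$-packing} of $F\subset\rr^d$ is a disjoint family of balls with centers in $F$ and diameters below $\delta$. For $h\in\mathcal D$, let $P^h_\delta(F)$ be the supremum of $\sum_i h(|B_i|)$ over the $\delta$-packings $\{B_i\}$ of $F$. The \emph{packing premeasure} and the \emph{packing measure} are
\[
P_0^h(F)=\inf_{\delta>0}P_\delta^h(F),\qquad
\pac^h(F)=\inf\Bigl\{\sum_{j=1}^\infty P_0^h(F_j):F\subset\bigcup_{j=1}^\infty F_j\Bigr\}.
\]
Since $P_0^h$ is additive on sets at positive distance, $\pac^h$ is a metric outer measure, and hence a measure on the Borel sets.

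By a theorem of Besicovitch \cite{Bes}, a set that is null for the Hausdorff measure associated with $h$ remains null for some $g\prec h$. Garcia and Shmerkin discovered that packing measures behave differently. Let $\mathcal D_d$ consist of those $h\in\mathcal D$ for which $t^d/h(t)$ and $h(2t)/h(t)$ are bounded. Their main result \cite[Theorem 2]{GS} asserts that for each $h\in\mathcal D_d$ there is a $G_\delta$ set $E\subset\rr^d$ with $\pac^h(E)=0$ such that $\pac^g|_E$ is non-$\sigma$-finite for all $g\in\mathcal D$ satisfying
\begin{equation}\label{eq:liminf}
\liminf_{t\to0}\frac{h(t)}{g(t)}=0,
\end{equation}
and in particular for all $g\prec h$. (Throughout, we refer to the arXiv text of \cite{GS}.)

In this note we give a simpler proof. The statement also needs a correction: the conclusion for $g\prec h$ holds for all $h\in\mathcal D_d$, but the conclusion under \eqref{eq:liminf} fails for some $h\in\mathcal D_d$. We prove each of the two conclusions for exactly those $h\in\mathcal D$ for which it is true.

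\subsection{Results}
Given $h\in\mathcal D$, put
\[
h^*(t)=\max_{t\le s\le1}\,(t/s)^d\,h(s),\qquad 0<t\le1.
\]
Thus $h^*=h$ on $(0,1]$ when $h(t)/t^d$ is nonincreasing.

\begin{thm}\label{main}
For every $h\in\mathcal D$ there is a $G_\delta$ set $E\subset\rr^d$ such that $\pac^h(E)=0$, while $\pac^g|_E$ is non-$\sigma$-finite for all $g\in\mathcal D$ with
\begin{equation}\label{eq:star}
\liminf_{t\to0}\frac{h^*(t)}{g(t)}=0.
\end{equation}
\end{thm}

Call $h$ \emph{regular} if $h^*/h$ is bounded on $(0,1]$. Equivalently, $h(t)/t^d$ is almost decreasing: for some constant $C$,
\[
h(s)\le C\,(s/t)^d\,h(t)\qquad\text{whenever } 0<t\le s\le1.
\]
The powers $t^\alpha$ with $0<\alpha\le d$ are regular. So is every $h$ for which the construction in \cite{GS} is valid; see Section \ref{sec:remarks}.

\begin{cor}\label{cor}
Let $h\in\mathcal D$, and let $E$ be the $\pac^h$-null set of Theorem \ref{main}.
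\begin{enumerate}[(a)]
\item If $\limsup_{t\to0}h(t)/t^d>0$, and in particular if $h\in\mathcal D_d$, then $\pac^g|_E$ is non-$\sigma$-finite for all $g\prec h$.
\item If $h$ is regular, then $\pac^g|_E$ is non-$\sigma$-finite for all $g\in\mathcal D$ satisfying \eqref{eq:liminf}.
\end{enumerate}
\end{cor}

The last result plays no part in the proofs of the first two. It shows that no choice of $E$ can remove the hypothesis in (b).

\begin{thm}\label{sharp}
If $h\in\mathcal D$ is not regular, then there is $g\in\mathcal D$ satisfying \eqref{eq:liminf} such that $\pac^g=\pac^h$ on all subsets of $\rr^d$. The class $\mathcal D_d$ contains functions that are not regular.
\end{thm}

The plan of finding $E$ as a dense null $G_\delta$ subset of a suitable compact set $K$ is due to Garcia and Shmerkin, and the use of Baire category to prove non-$\sigma$-finiteness appears earlier in Haase \cite{Haa}. In \cite{GS} the plan is carried out by building a Cantor set and a measure on it, estimating the mass of balls from both sides, applying the density theorem of Taylor and Tricot \cite{TT}, and identifying the measure with a multiple of $\pac^h|_K$. An explicit series then shows that $E$ is null, and a symmetry argument handles $\pac^g$.

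Here these steps are replaced by the single inequality \eqref{eq:count}, which says that a ball centered in $K$ contains many dyadic points of $K$. It bounds $h$-packings from above, because disjoint balls cannot share these points. It also bounds $g$-packings from below, because the points are well separated. Our $K$ is defined by restricting binary digits, a classical device (see \cite[Chapter 1]{BP}), and the upper bound is a counting version of the mass distribution argument. The only other tools are Baire's theorem and the outer regularity of finite Borel measures on metric spaces.

Section \ref{sec:proofs} contains the proofs, and Section \ref{sec:remarks} discusses the hypotheses.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{main}}
Multiplying by a constant, we may assume $h(1)=1$. We have
\begin{equation}\label{eq:growth}
h(t)\le h^*(t)\le h^*(u)\le (u/t)^d\,h^*(t),\qquad 0<t\le u\le1.
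\end{equation}
The outer inequalities are immediate from the definition. For the middle one, $(t/s)^dh(s)$ is at most $h(u)$ if $s\le u$, and at most $(u/s)^dh(s)$ if $s\ge u$.

\medskip
\textbf{First step. Counting dyadic points.}
For $n\ge0$, let $N_n$ be the power of $2^d$ such that
\begin{equation}\label{eq:N}
2^{-d}<N_n\,h^*(2^{-n})\le1.
\end{equation}
Then $N_0=1$, and by \eqref{eq:growth} the ratio $N_n/N_{n-1}$ is either $1$ or $2^d$. Let $A_n=\{0\}\subset\rr^d$ in the first case and $A_n=\{0,1\}^d$ in the second, and define
\[
K=\Bigl\{\sum_{j=1}^\infty2^{-j}\omega_j:\omega_j\in A_j\Bigr\},\qquad
V_m=\Bigl\{\sum_{j=1}^m2^{-j}\omega_j:\omega_j\in A_j\Bigr\}.
\]
The set $K$ is compact, being a continuous image of $\prod_jA_j$. Each $V_m$ consists of $N_m$ points of $K\cap2^{-m}\zz^d$, and $V=\bigcup_mV_m$ is dense in $K$.

Put $c=(4\sqrt d)^{-d}$. We claim that every ball $B$ centered in $K$ with $|B|<1$ satisfies
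\begin{equation}\label{eq:count}
\#(B\cap V_m)\ge c\,h(|B|)\,N_m\qquad\text{for all large } m.
\end{equation}
Let $x=\sum_j2^{-j}\omega_j$ be the center, and choose $n$ with $2\sqrt d\,2^{-n}<|B|\le4\sqrt d\,2^{-n}$. For $m\ge n$, there are $N_m/N_n$ points of $V_m$ whose first $n$ digits are $\omega_1,\dots,\omega_n$. They lie within $\sqrt d\,2^{-n}$ of $x$, hence in $B$. By \eqref{eq:growth} and \eqref{eq:N} we have $c\,h(|B|)\le h^*(2^{-n})\le1/N_n$, and the claim follows.

\medskip
\textbf{Second step. The null set.}
Take finitely many balls $B_i$ from a $1$-packing of $K$. For large $m$, disjointness and \eqref{eq:count} give
\[
c\,N_m\sum_ih(|B_i|)\le\#V_m=N_m.
\]
Hence $\pac^h(K)\le P_1^h(K)\le1/c$, so $\pac^h|_K$ is a finite Borel measure. Points are null, since $P^h_\delta(\{x\})\le h(\delta)$, and therefore so is the countable set $V$. By outer regularity, there is a $G_\delta$ set $E$ with $V\subset E\subset K$ and $\pac^h(E)=0$.

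\medskip
\textbf{Third step. Conclusion.}
Let $g$ satisfy \eqref{eq:star}. We show that every $F\subset K$ with $P_0^g(F)<\infty$ is nowhere dense in $K$.

Suppose instead that $\overline F\supset B\cap K$ for some ball $B$ centered in $K$ with $|B|<1$. Given a small $t>0$, choose $m$ with $2t\le2^{-m}<4t$. The points of $B\cap V_m$ are at least $2t$ apart. Replace each of them by a point of $F$ at distance less than $t/2$. The balls of diameter $t$ about the new points are disjoint. Also $N_m\ge8^{-d}/h^*(t)$, by \eqref{eq:growth} and \eqref{eq:N}. So, for each $\delta>0$ and all small $t$, inequality \eqref{eq:count} gives
\[
P_\delta^g(F)\ge c\,h(|B|)\,N_m\,g(t)\ge 8^{-d}c\,h(|B|)\,\frac{g(t)}{h^*(t)}.
\]
The right side is unbounded as $t\to0$. Thus $P_0^g(F)=\infty$, a contradiction.

If $\pac^g|_E$ were $\sigma$-finite, then $E$ would be a countable union of sets of finite $P_0^g$ premeasure, and hence meager in $K$. By Baire's theorem this is impossible for a dense $G_\delta$ subset of $K$.
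\qed

\subsection{Proof of Corollary \ref{cor}}
If $h$ is regular, then \eqref{eq:liminf} implies \eqref{eq:star}, which proves (b).

For (a), it suffices to find a sequence tending to $0$ along which $h^*/h$ is bounded, because then every $g\prec h$ satisfies \eqref{eq:star}. Put $q(t)=h(t)/t^d$, so that $h^*(t)/h(t)=(\max_{[t,1]}q)/q(t)$. If $q$ is bounded on $(0,1]$, take a sequence along which $q$ stays away from $0$. If $q$ is unbounded, take points at which $q$ attains its maximum over $[1/k,1]$. These tend to $0$ as $k\to\infty$, and $h^*=h$ at each of them.
\qed

\subsection{Proof of Theorem \ref{sharp}}
Let $h$ be non-regular. Since $h^*\le h(1)$, the ratio $h^*/h$ is bounded on each interval $[\eta,1]$ with $\eta>0$. So there are points $t_k\in(0,1]$ decreasing to $0$ with $k\,h(t_k)\le2^{-k}h^*(t_k)$. Let $g_k$ be the continuous function that vanishes on $(0,t_k/2]$, equals $k\,h(t_k)$ on $[t_k,\infty)$, and is affine in between. Then $g_k\le2^{-k}h^*(t_k)\le2^{-k}h(1)$, so the series
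\[
g=h+\sum_{k\ge1}g_k
\]
converges uniformly and $g\in\mathcal D$. It satisfies \eqref{eq:liminf}, since $g(t_k)\ge k\,h(t_k)$. We prove that $P_0^g=P_0^h$, which implies $\pac^g=\pac^h$. As $g\ge h$, we need only show that $P_0^g(F)\le P_0^h(F)$ when the latter is finite.

Such a set $F$ is bounded, for otherwise it would have infinite $\delta$-packings by equal balls for every $\delta$. Let $\nu(s)$ be the largest number of points of $F$ at mutual distance at least $s$. We have $\nu(s)h(s)\le P_\delta^h(F)$ for $s<\delta$, and $F$ is bounded, so
\[
M=\sup_{0<s\le1}\nu(s)h(s)<\infty.
\]
Let $t\le s\le1$. By maximality, $F$ is covered by $\nu(s)$ balls of radius $s$. Comparing volumes, each of these contains at most $(5s/t)^d$ points at mutual distance at least $t/2$. Hence $\nu(t/2)\le(5s/t)^dM/h(s)$, and the best choice of $s$ gives
\[
\nu(t/2)\le5^dM/h^*(t).
\]

Now let $\{B_i\}$ be a $\delta$-packing of $F$. Only balls of diameter greater than $t_k/2$ contribute to $\sum_ig_k(|B_i|)$. There are at most $\nu(t_k/2)$ of these, and none unless $t_k<2\delta$. Each contributes at most $2^{-k}h^*(t_k)$. Therefore
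\[
P_\delta^g(F)\le P_\delta^h(F)+5^dM\sum_{k:\,t_k<2\delta}2^{-k},
\]
and letting $\delta\to0$ proves the first assertion.

For the second, let $\psi(x)$ be the distance from $x\in\rr$ to the set of squares $\{0,1,4,9,\dots\}$, and put
\[
h(t)=t^d\,2^{\psi(\log_2(1/t))}.
\]
The function $\psi$ is nonnegative and $1$-Lipschitz, and $\psi(x)=o(x)$ as $x\to+\infty$. Hence $h\in\mathcal D$, $h(t)\ge t^d$ and $h(2t)\le2^{d+1}h(t)$, so $h\in\mathcal D_d$. But $h(t)/t^d$ equals $1$ at $t=2^{-(k+1)^2}$, and equals $2^k$ at the larger point $t=2^{-k^2-k}$. Thus $h$ is not regular.
\qed

\section{Remarks and a question}\label{sec:remarks}

\begin{rem}
The proof in \cite{GS} defines $a_n$ by $h(a_n)=2^{-dn}$ and asserts that $2a_{n+1}<a_n$, which is needed for its Cantor set to exist. This is the step that fails for general $h\in\mathcal D_d$, since the inequality forces $h$ to be regular. Indeed, let $t\le s\le a_1$, with $a_{n+1}<t\le a_n$ and $a_{m+1}<s\le a_m$. Then $s/t\ge2^{n-m-1}$, and so
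\[
h(s)/h(t)\le2^{d(n-m+1)}\le4^d(s/t)^d.
\]
Allowing $a_1<s\le1$ only changes the constant. Thus Corollary \ref{cor}(b) covers every function to which the original argument applies. Growth conditions of this kind also arise in Bricchi's study \cite{Bri} of measures that give mass comparable to $h(r)$ to balls of radius $r$.
\end{rem}

\begin{rem}
The hypothesis in Corollary \ref{cor}(a) is also necessary. If $h(t)/t^d\to0$, then $g(t)=\sqrt{t^dh(t)}$ satisfies $g\prec h$ and $g(t)/t^d\to0$. Comparing volumes shows that $P_0^g$ vanishes on bounded sets, so $\pac^g$ is identically zero.
\end{rem}

For non-regular $h$, Theorems \ref{main} and \ref{sharp} leave undecided some functions $g$ that satisfy \eqref{eq:liminf} but not \eqref{eq:star}.

\medskip
\noindent\textbf{Question.} Given a non-regular $h$, for which $g\in\mathcal D$ is there a $\pac^h$-null set of non-$\sigma$-finite $\pac^g$ measure?

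\end{document}
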